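\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathbb W}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
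\title{The Time-Periodic Agmon-Douglis-Nirenberg Theorem without Regularity in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-periodic parabolic systems of order $2m$ with general boundary conditions are studied for leading coefficients that are merely measurable in time and of vanishing mean oscillation in space. We give a complementing condition that is necessary and sufficient for the Agmon-Douglis-Nirenberg estimate to hold in all $L^p$ spaces with Muckenhoupt weights. For coefficients that are regular in time it reduces to Agmon's condition on the imaginary axis. For scalar equations, the estimate for one $p$ implies the estimate for all $p$ and all weights. Examples show that this implication fails for systems, and that the classical pointwise condition is not sufficient even for a real scalar equation of order four.
\end{abstract}

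\section{Introduction}

This article is concerned with the time-periodic problem
\begin{equation}\label{problem}
\partial_tu+Au=f\quad\text{in }\T\times\Omega,\qquad
B_ju=g_j\quad\text{on }\T\times\partial\Omega\quad(j=1,\dots,J).
\end{equation}
Here $\T=\R/\Z$ (other periods are obtained by scaling), the domain $\Omega\subsetneq\R^n$, $n\ge2$, is uniformly $C^{2m}$, and $u$ takes values in $\C^N$. With $D=-i\nabla$, the operators are
\[
A=\sum_{|\alpha|\le2m}a_\alpha(t,x)D^\alpha,\qquad
B_j=\sum_{|\beta|\le m_j}b_{j,\beta}(t,x)D^\beta,\qquad \mu_j:=2m-m_j\ge1,
\]
where the $a_\alpha$ are $N\times N$ matrices and the $b_{j,\beta}$ are row vectors. The principal symbols are denoted by $A^H$ and $B_j^H$, and the inner unit normal by $\nu$. We determine when
\begin{equation}\label{ADN}
\norm{\partial_tu}_{p,w}+\sum_{|\alpha|\le2m}\norm{D^\alpha u}_{p,w}
\le C\Big(\norm{\partial_tu+Au}_{p,w}+\sum_{j=1}^J\norm{B_ju}_{\mu_j,p,w}+\norm u_{p,w}\Big)
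\end{equation}
holds for all $u$ for which the left-hand side is finite. In this estimate $1<p<\infty$, and $w$ is a time-periodic weight in the parabolic Muckenhoupt class $A_p(\R^{1+n})$. The trace norm $\norm\cdot_{\mu_j,p,w}$ is defined in Section~\ref{pre}. For $w=1$ it is equivalent to the usual norm of $W^{\kappa_j,2m\kappa_j,p}(\T\times\partial\Omega)$ with $\kappa_j=1-\frac{m_j}{2m}-\frac1{2mp}$. We say that \eqref{ADN} holds \emph{for all $p$ and $w$} if it does so with $C$ depending on $w$ only through a bound for its $A_p$ constant.

Two assumptions are in force throughout. Let $|(t,x)|_*=\max(|t|^{1/2m},|x|)$, and let $\bar a(t,x,R)$ be the mean of $a(t,\cdot)$ over $B_R(x)\cap\Omega$.
\begin{enumerate}
\item[(A)] All $a_\alpha$ are bounded and measurable, and for $|\alpha|=2m$
\[
\lim_{R\to0}\ \sup_{t_0\in\R,\,x_0\in\overline\Omega}R^{-n-2m}\int_{|t-t_0|<R^{2m}}\int_{B_R(x_0)\cap\Omega}|a_\alpha(t,x)-\bar a_\alpha(t,x_0,R)|\,dx\,dt=0 .
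\]
\item[(B)] At each $z_0\in\R\times\partial\Omega$ one has $b_{j,\beta}(z)=P(x-x_0)+O(|z-z_0|_*^{\mu_j})$ with a polynomial $P$ of degree less than $\mu_j$. The coefficients of $P$ and the remainder are bounded uniformly in $z_0$.
\end{enumerate}
Assumption (A) is Krylov's class $\mathrm{VMO}_x$ \cite{Kr07} and imposes no regularity in time. Assumption (B) holds for coefficients of class $C^{\mu_j/2m,\mu_j}$. Under (A) the coefficients cannot be frozen at a point, so we use blow-up limits.

\begin{defn}[Tangents]\label{deftan}
Let $(t_k,x_k)\in\R\times\overline\Omega$, $R_k\to0$, and let $O_k$ be orthogonal matrices. A weak-$*$ limit $\tA(t,\xi)$, coefficientwise in $L^\infty(\R)$, of the symbols
\[
\bar A_k(t,\xi):=\sum_{|\alpha|=2m}\bar a_\alpha(t_k+R_k^{2m}t,x_k,R_k)\,(O_k\xi)^\alpha
\]
is called a \emph{tangent}. If in addition $x_k\in\partial\Omega$, $O_ke_n=\nu(x_k)$ and $B_j^H(t_k,x_k,O_k\xi)\to\tB_j(\xi)$, then $(\tA,\tB)$ is called a \emph{boundary tangent}.
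\end{defn}

We abbreviate the Sobolev space $W^{1,2m,p}$ by $\W^p$. Local spaces are understood up to the boundary.

\begin{defn}[Dynamic Complementing Condition]
The pair $(A,B)$ satisfies the \emph{dynamic complementing condition} if the following hold.
\begin{enumerate}
\item[\textup{(C1)}] For every tangent and every $\xi\in\R^n\setminus\{0\}$, the equation $v'+\tA(t,\xi)v=0$ has no nonzero solution that is bounded on $\R$.
\item[\textup{(C2)}] For every boundary tangent and every $\xi'\in\R^{n-1}\setminus\{0\}$, the problem
\[
\partial_tv+\tA(t,\xi',D_n)v=0\ \text{ in }\R\times\R_+,\qquad \tB_j(\xi',D_n)v(t,0)=0\quad(j=1,\dots,J)
\]
has no nonzero solution whose $\W^q$ norms on unit squares are bounded for each $q<\infty$.
\item[\textup{(C3)}] For every boundary tangent and every $r>1$, let $v\in\W^r_\loc$ solve $\partial_tv+\tA(t,0,D_n)v=0$ in $\R\times\R_+$ with all $\tB_j(0,D_n)v(t,0)$ constant in $t$. If the mean of $(|\partial_tv|+|D_n^{2m}v|)^r$ over $\{|t|<R^{2m},\,0<x_n<R\}$ decays like a negative power of $R$ as $R\to\infty$, then $\partial_tv=D_n^{2m}v=0$.
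\end{enumerate}
\end{defn}

Estimate \eqref{ADN} is the time-periodic counterpart of the theorem of \textsc{Agmon}, \textsc{Douglis} and \textsc{Nirenberg} \cite{ADN}. It is due to \textsc{Kyed} and \textsc{Sauer} \cite[Theorem 1.5]{KS} in the case of $w=1$ and a scalar equation with time-independent, uniformly continuous leading coefficients. Their hypothesis is the complementing condition of \textsc{Agmon} \cite{Ag} on the two rays $\pm i\R_+$. \textsc{Neuttiens} and \textsc{Sauer} \cite{NS} extended the half-space theory to mixed-order problems with constant coefficients.

For time-dependent coefficients, the closest results assume the Lopatinski\u\i-Shapiro condition, that is, Agmon's condition on the whole half-plane $\re\lambda\ge0$. \textsc{Denk}, \textsc{Hieber} and \textsc{Pr\"uss} \cite{DHP03,DHP07} treat the initial-value problem with continuous coefficients and also prove necessity. \textsc{Lindemulder} \cite{Li} adds power weights in time and space. \textsc{Dong} and \textsc{Gallarati} \cite{DG1,DG2} allow coefficients of small mean oscillation in space \emph{and} time; for variable boundary operators their weights depend on time only. Coefficients that are merely measurable in time have been treated for particular boundary conditions, notably Dirichlet conditions by \textsc{Dong} and \textsc{Kim} \cite{DK11,DK18} and conormal conditions by \textsc{Dong} and \textsc{Zhang} \cite{DZ}. We know of no earlier result for such coefficients and general boundary conditions. Our main theorem characterizes the estimate in this class.

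\begin{thm}\label{main}
Estimate \eqref{ADN} holds for all $p$ and $w$ if and only if $(A,B)$ satisfies the dynamic complementing condition.
\end{thm}

For scalar equations with $J=m$, condition (C3) can be removed. We call $B$ \emph{normal} if the orders $m_j$ are distinct and $\inf|B_j^H(t,x,\nu(x))|>0$ for each $j$.

\begin{thm}[Scalar Equations]\label{scalar}
Let $N=1$ and $J=m$. The following are equivalent.
\begin{enumerate}[(i)]
\item Estimate \eqref{ADN} holds for one $p\in(1,\infty)$ and $w=1$.
\item Estimate \eqref{ADN} holds for all $p$ and $w$.
\item $B$ is normal, and \textup{(C1)} and \textup{(C2)} hold.
\end{enumerate}
\end{thm}

If the leading coefficients have vanishing mean oscillation jointly in $(t,x)$, all tangents are constant and the condition becomes algebraic.

\begin{thm}[Agmon's Condition]\label{vmo}
Let $N$ and $J$ be arbitrary, and suppose that all tangents are independent of $t$. Then \textup{(i)} and \textup{(ii)} are equivalent to each other and to the following condition. For every tangent and all real $(\eta,\xi)\ne0$ the matrix $i\eta+\tA(\xi)$ is invertible, and for every boundary tangent and all real $(\eta,\xi')\ne0$ the problem
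\[
(i\eta+\tA(\xi',D_n))v=0\ \text{ in }\R_+,\qquad \tB_j(\xi',D_n)v(0)=0\quad(j=1,\dots,J)
\]
has no nonzero bounded solution.
\end{thm}

For uniformly continuous coefficients the tangents are the frozen principal parts and their limits. Theorem~\ref{vmo} therefore contains \cite[Theorem 1.5]{KS}, whose hypothesis is to be read uniformly if $\Omega$ is unbounded. It adds the converse, and it extends that theorem to systems, weights and discontinuous time-dependent coefficients.

The analogue of Agmon's condition on the half-plane yields existence. We call a scalar pair $(A,B)$ with $J=m$ \emph{stable} if $\re A^H\ge c|\xi|^{2m}$ for some $c>0$, if $B$ is normal, and if (C2) holds with $\partial_t+\kappa$ in place of $\partial_t$ for every $\kappa\ge0$.

\begin{thm}[Existence]\label{exist}
Let $\Omega$ be bounded, $(A,B)$ stable and $1<p<\infty$. For all sufficiently large $\lambda>0$,
\[
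(\partial_t+\lambda+A,B_1,\dots,B_m):\W^p(\T\times\Omega)\to L^p(\T\times\Omega)\times\prod_{j=1}^mW^{\kappa_j,2m\kappa_j,p}(\T\times\partial\Omega)
\]
is a homeomorphism. In particular, \eqref{problem} is a Fredholm problem of index zero.
\end{thm}

For the following boundary conditions, stability can be checked pointwise.

\begin{thm}\label{explicit}
Let $N=1$, $J=m$ and $\re A^H\ge c|\xi|^{2m}$. Let $B$ be normal with $m_j=m_1+j-1$, and let each polynomial $B_j^H(t,x,\cdot)$ be divisible by $B_1^H(t,x,\cdot)$. For $x\in\partial\Omega$ and $\xi'\perp\nu(x)$ consider the roots $\tau$ of $B_1^H(t,x,\xi'+\tau\nu)$ with $\im\tau>0$. Then $(A,B)$ is stable in each of the following cases.
\begin{enumerate}[(a)]
\item There are no such roots.
\item The leading coefficients of $A$ are uniformly continuous in $x$, uniformly in $t$, and $\re A^H(t,x,\xi'+\tau\nu)\ge c|\xi'|^{2m}$ for all such roots.
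\end{enumerate}
\end{thm}

Case (a) covers any $m$ consecutive derivatives $\partial_\ell^l,\dots,\partial_\ell^{l+m-1}$, $0\le l\le m$, along a real transversal field $\ell$. The inequality in (b) is the uniform Lopatinski\u\i-Shapiro condition for these operators, and (b) applies to every normal boundary condition when $m=1$. One might hope that this pointwise condition is always sufficient, and that Theorem~\ref{scalar} extends to systems. Both statements are false.

\begin{thm}[Counterexamples]\label{counter}
Let $\Omega=\R^n_+$. There are problems as follows, in which $B$ has constant real coefficients and $A=A(t)$ switches between two real, strongly elliptic operators with constant coefficients. Each of the two satisfies the Lopatinski\u\i-Shapiro condition with $B$ for all $\re\lambda\ge0$.
\begin{enumerate}[(a)]
\item A scalar problem of order four for which \eqref{ADN} with $w=1$ fails for every $p$.
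\item A diagonal $2\times2$ system of order two for which \eqref{ADN} with $w=1$ holds for $p=2$ and fails for all large $p$. It satisfies \textup{(C1)} and \textup{(C2)} but not \textup{(C3)}.
\end{enumerate}
\end{thm}

Part (b) is related to the examples of \textsc{Krylov} \cite{Kr16} for equations in one space variable with measurable coefficients.

We outline the proof of Theorem~\ref{main}. It uses neither a solution formula nor the solvability of a model problem. On each Whitney cube we split $D^{2m}u$ into its mean and its oscillation. The oscillation is controlled by an interior estimate. The mean passes to weak limits, so it is controlled by a blow-up argument and a Liouville theorem in the half-space. This step loses a small power of the ratio of scales, which a Hardy-type inequality absorbs. We first apply the argument in one space variable, where the Liouville theorem is (C3). This gives the regularity needed to derive the Liouville theorem in $n$ variables from (C2).

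Several ideas are borrowed. Proving estimates by blow-up and a Liouville theorem is the approach of \textsc{Simon} \cite{Si} to Schauder theory. The use of sharp functions for $\mathrm{VMO}_x$ coefficients is due to \textsc{Krylov} \cite{Kr07}. Excluding bounded solutions of all limit equations is a familiar hypothesis in the theory of dichotomies \cite{SS}. In Lemma~\ref{halfline}, unknown boundary values are eliminated by rotating the Fourier variable, as in the method of \textsc{Fokas} \cite{Fo}.

\begin{rem}
Periodicity plays no role in the proofs of Theorems~\ref{main}--\ref{vmo}, which also hold on the time axis $\R$. For homogeneous operators with constant coefficients in $\R^n_+$ and $w=1$, one may apply \eqref{ADN} to $u(l^{2m}t,lx)$ and let $l\to\infty$ through the integers. This bounds $\partial_tu$ and $D^{2m}u$ by the data alone. For $u$ with vanishing time mean one has $\norm u_p\le\norm{\partial_tu}_p$, and the estimate of \cite[Theorem 1.4]{KS} follows, now for systems.
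\end{rem}

\section{Preliminaries and Notation}\label{pre}

In this section and up to Proposition~\ref{LtoE} we also allow $n=1$ and the time axis $\R$.

\subsection{Notation}

Functions on $\T$ are identified with periodic functions on $\R$, and their global norms are taken over one period. We write $z=(t,x)$, $d=n+2m$, $\Sigma=\R\times\partial\Omega$, $Q_R(z_0)=\{|z-z_0|_*<R\}$ and $Q_R=Q_R(0)$. A dyadic cube $Q$ of side $\ell(Q)=2^{-k}$ has length $2^{-2mk}$ in time. We denote the mean of $g$ over $Q$ by $(g)_Q$ and put $[g]_{r,Q}=(|g|^r)_Q^{1/r}$, extending $g$ by zero where it is undefined. Further,
\[
\cH u=|\partial_tu|+|D^{2m}u|,\qquad \cL u=\sum_{l<2m}|D^lu|,\qquad \cF u=|\partial_tu+Au|+\cL u .
\]
The space $\Pi_\mu$ consists of the time-independent polynomials in $x$ of degree less than $\mu$, and $|P|_z=\sum_\alpha|D^\alpha P(x)|$. A function is \emph{tempered} in $L^1$ or $\W^r$ if its norms on unit cubes grow at most polynomially. By $R_0\le1$ we denote a small radius depending on $\Omega$.

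\subsection{Weights}

Let $\cM$ be the maximal operator for the sets $Q_R(z)$, and $\cM_rg=(\cM|g|^r)^{1/r}$. The class $A_p$ refers to the same sets. We use the following standard facts; see \cite[Chapters II and V]{St} and \cite[Section 2]{DK18}. If $w\in A_p$, then $w$ is doubling, $\cM_r$ is bounded on $L^p_w$ for some $r>1$, and $w(E)\le C(|E|/|Q|)^\epsilon w(Q)$ for $E\subset Q$ and some $\epsilon>0$. For a dyadic cube $Q$,
\begin{equation}\label{FS}
\norm{g-(g)_Q}_{L^p_w(Q)}\le C\norm{g^\sharp_Q}_{L^p_w(Q)},\qquad
g^\sharp_Q(z):=\sup_{z\in Q'\subset Q,\ Q'\text{ dyadic}}[g-(g)_{Q'}]_{1,Q'} .
\end{equation}
All constants depend on $w$ only through its $A_p$ constant. Moreover, $\cM$ is bounded on $L^p(\ell^2)$, and for $0<\theta<1$ the $A_1$ constant of $(\cM g)^\theta$ is bounded independently of $g$. For periodic functions we use $\cM$ only with bounded radii, and the bounds then carry over.

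\begin{lem}\label{hardy}
Let $w$ and $r$ be as above and $\delta(z)=\dist(x,\partial\Omega)$. There is $\sigma>0$ such that
\[
\cG g(z):=\sup\big\{\lambda^\sigma[g]_{r,Q_{\lambda\delta(z)}(z)}:\ 1\le\lambda\le R_0/\delta(z)\big\}\qquad(\sup\emptyset:=0)
\]
satisfies $\norm{\cG g}_{p,w}\le C\norm g_{p,w}$.
\end{lem}

\begin{proof}
For $l\ge0$ put $g_l(z)=[g]_{r,Q_{2^l\delta(z)}(z)}$ if $2^l\delta(z)\le2R_0$, and $g_l(z)=0$ otherwise. For each $\rho=2^{1-k}R_0$, $k\ge0$, cover $\{\rho/2<2^l\delta\le\rho\}$ by sets $Q=Q_{2\rho}(z')$, $z'\in\Sigma$, with bounded overlap. The part $E$ of this layer in $Q$ satisfies $|E|\le C2^{-l}|Q|$. Choose $Q^*\subset Q$ of radius comparable to $\rho$ on which $\delta$ is comparable to $\rho$. Then $w(E)\le C2^{-l\epsilon}w(Q^*)$, and $g_l\le C\inf_{Q^*}\cM_rg$ on $E$. The sets $Q^*$ for all $\rho$ together have bounded overlap. Hence $\norm{g_l}_{p,w}\le C2^{-l\epsilon/p}\norm g_{p,w}$. As $\cG g\le C\sum_l2^{l\sigma}g_l$, any $\sigma<\epsilon/p$ will do.
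\end{proof}

\subsection{Sobolev Spaces and Traces}

Let $z\in\R\times\overline\Omega$, $R\le R_0$ and $1\le r<\infty$. The Poincar\'e and trace inequalities provide $P\in\Pi_{2m}$ with
\begin{equation}\label{poinc}
[D^l(u-P)]_{r,Q_R(z)}+R^{1-d}\int_{Q_R(z)\cap\Sigma}|D^l(u-P)|\,dS\le CR^{2m-l}[\cH u]_{r,Q_R(z)}\qquad(l<2m).
\end{equation}
In the whole- and half-space this holds for all $R$. For $R\le R_0$ it implies
\begin{equation}\label{Psize}
|P|_z\le C\big([\cL u]_{r,Q_R(z)}+R[\cH u]_{r,Q_R(z)}\big).
\end{equation}
Telescoping \eqref{poinc} over dyadic radii gives $|D^lu|\le C(R^{2m-l}\cM\cH u+R^{-l}\cM u)$, and thus
\begin{equation}\label{interp}
\norm{\cL u}_{p,w}\le\eps\norm{\cH u}_{p,w}+C_\eps\norm u_{p,w}.
\end{equation}

For a function $g$ on $\Sigma$ and $1\le\mu\le2m$ define
\begin{align*}
\omega_\mu(g;z,R)&:=\inf_{P\in\Pi_\mu}\Big(R^{1-d-\mu}\int_{Q_R(z)\cap\Sigma}|g-P|\,dS+|P|_z\Big),\\
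\norm g_{\mu,p,w}^p&:=\int_0^1\int_{\T\times\partial\Omega}\omega_\mu(g;z,R)^p\,(w)_{Q_R(z)}\,dS(z)\,dR .
\end{align*}
On $\R\times\partial\R^n_+$ we also use the homogeneous seminorm $|g|_{\mu,p,w}$, obtained by omitting $|P|_z$ and integrating over all $R>0$. By \eqref{poinc}, \eqref{Psize} and Taylor's theorem, for $R\le R_0$,
\begin{equation}\label{trace}
\omega_\mu(D^\beta u;z,R)\le C[\cL u]_{1,Q_R(z)}+C[\cH u]_{1,Q_R(z)}\cdot
\begin{cases}1,&|\beta|=2m-\mu,\\ R,&|\beta|<2m-\mu.\end{cases}
\end{equation}
A mean over $Q_R(z)$ is bounded by the maximal function at the points of $Q_R(z)$ whose distance from $\Sigma$ is comparable to $R$. For $R\ge R_0$ we may take $P=0$. It follows that $\norm{D^\beta u}_{\mu,p,w}\le C\norm{\cH u+\cL u}_{p,w}$ for $|\beta|\le2m-\mu$. By (B), the same bound holds for $\norm{B_ju}_{\mu_j,p,w}$. In the half-space we obtain in the same way
\begin{equation}\label{htrace}
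|D^\beta u|_{\mu,p,1}\le C\norm{\cH u}_p\quad(|\beta|=2m-\mu),\qquad
|D^\beta u|_{\mu,p,1}\le C\norm u_{\W^p}\quad(|\beta|<2m-\mu).
\end{equation}

\begin{lem}
The norm $\norm\cdot_{\mu_j,p,1}$ is equivalent to that of $W^{\kappa_j,2m\kappa_j,p}(\T\times\partial\Omega)$.
\end{lem}

\begin{proof}
Both norms localize and are invariant under $C^{2m}$ changes of variables, so let $\Omega=\R^n_+$. The second norm is equivalent to $\inf\{\norm v_{\W^p}:\partial_n^{m_j}v=g\text{ on }\Sigma\}$ by the trace theorem; see \cite[Section 2.4]{KS}. One inequality thus follows from \eqref{trace}. For the other, choose $\phi\in C_c^\infty(\Sigma)$ such that convolution with $\phi$ reproduces $\Pi_{2m}$. Let $\phi_R$ be its $L^1$-normalized parabolic dilates, and put $v=\chi(x_n)x_n^{m_j}(\phi_{x_n}*g)/m_j!$ with a cut-off $\chi$ equal to $1$ near $0$. Then $\partial_n^{m_j}v=g$ on $\Sigma$. Writing $g=P+(g-P)$ gives $\cH v+\cL v\le C\omega_{\mu_j}(g;(t,x',0),Cx_n)$, and so $\norm v_{\W^p}\le C\norm g_{\mu_j,p,1}$.
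\end{proof}

\subsection{Tangents and Blow-Up}\label{blow}

By (A), the limit in Definition~\ref{deftan} is unchanged if the spatial mean is taken over a ball of comparable radius at distance $O(R_k)$ from $x_k$. Hence the tangents and the boundary tangents are invariant under the substitutions $t\mapsto t_0+\rho t$, $\rho>0$. By a diagonal argument, both sets are weak-$*$ compact. In particular, freezing a tangent at a Lebesgue point gives a constant tangent.

If $\dist(x_k,\partial\Omega)/R_k\to\infty$, put $\Phi_k(y)=x_k+O_ky$. For a boundary tangent, put $\Phi_k(y)=x_k+O_k(y',y_n+\gamma_k(y'))$, where $\gamma_k$ describes $\partial\Omega$ as a graph and $\gamma_k(0)=0$, $\nabla\gamma_k(0)=0$. In both cases let
\[
\Psi_k(t,y)=(t_k+R_k^{2m}t,\Phi_k(R_ky)).
\]
For $v=R_k^{-2m}u\circ\Psi_k$ we then have
\[
(\partial_tu+Au)\circ\Psi_k=\partial_tv+A_kv,\qquad (B_ju)\circ\Psi_k=R_k^{\mu_j}B_{j,k}v .
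\]
The coefficients of $A_k-\bar A_k$ are bounded and tend to $0$ in $L^q_\loc$ for all $q<\infty$. Those of $B_{j,k}$ satisfy (B) uniformly and converge locally uniformly to those of $\tB_j$.

If $v_k\rightharpoonup v$ in $\W^r_\loc$ with $r>1$, then the spatial derivatives of order less than $2m$ and their traces converge strongly in $L^1_\loc$. The coefficients of $\bar A_k$ do not depend on $y$. Therefore $A_kv_k\to\tA v$ in distributions, and $B_{j,k}v_k\to\tB_jv$ in $L^1_\loc$ of the boundary.

\subsection{Frequency Localization}

Split the variables as $z=(y,s)$, where $y$ ranges over a Euclidean space and $s$ over a Euclidean space or half-space. Let $S(s)$ be the unit cube around $s$, intersected with the range of $s$, and put $\cN(h;z)=\norm{h(y,\cdot)}_{L^1(S(s))}$. Suppose that the $L^1$ norm of $u$ on the unit cube at $z$ is $O((1+|z|)^M)$. We call $\xi$ a \emph{frequency} of $u$ if $\psi*_yu\ne0$ for Schwartz functions $\psi$ with $\hat\psi$ supported in arbitrarily small neighbourhoods of $\xi$. Testing in $s$ shows that $u=0$ if there is no frequency, and that $u$ is a polynomial in $y$ of degree at most $M$ if there is none other than $0$.

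\begin{lem}\label{select}
Let $\xi$ be a frequency of $u$. For $0<\delta<1$ there are $h_\delta=\psi_\delta*_yu$, with $\hat\psi_\delta$ supported in $B_\delta(\xi)$, and points $z_\delta$ such that
\[
\cN(h_\delta;z_\delta)=1,\qquad \cN\big((D_y-\xi)^\gamma h_\delta;z\big)\le C_\gamma\,\delta^{|\gamma|}(1+\delta|z-z_\delta|)^M\quad\text{for all }z,\gamma .
\]
\end{lem}

\begin{proof}
Take $h_\delta\neq0$ of this form. Choose $z_\delta$ where $(1+\delta|z|)^{-M}\cN(h_\delta;z)$ is at least half its supremum, and normalize. This gives the case $\gamma=0$. In general, $(D_y-\xi)^\gamma h_\delta$ is the convolution of $h_\delta$ with $\delta^{|\gamma|+\dim y}e^{i\xi y}\phi_\gamma(\delta y)$ for a fixed Schwartz function $\phi_\gamma$.
\end{proof}

Consequently, any locally uniform limit of the translates $h_\delta(z_\delta+\cdot)$ as $\delta\to0$ has the form $e^{i\xi y}v(s)$ with $v\ne0$.

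\section{Time-Dependent Coefficients in the Whole- and Half-Space}

\subsection{The Whole Space}

\begin{lem}\label{whole}
Assume \textup{(C1)}. If $u$ is tempered in $L^1$ and solves $\partial_tu+\tA u=0$ in $\R^{1+n}$ for a tangent $\tA$, then $u(t,\cdot)$ is a polynomial whose degree is bounded in $t$.
\end{lem}

\begin{proof}
Otherwise apply Lemma~\ref{select} with $y=x$ and some $\xi\ne0$. By the equation, the bounds for $\cN(D^\alpha h_\delta;\cdot)$ also hold for $\partial_tD^\alpha h_\delta$. They therefore hold pointwise for $D^\alpha h_\delta$, and then for $\partial_tD^\alpha h_\delta$. A subsequence of the translates converges to a bounded function $e^{i\xi x}v(t)\ne0$. It solves the equation for a limit of translates of $\tA$, which contradicts (C1).
\end{proof}

\begin{rem}\label{poly}
Let a solution of $\partial_tu+\tA u=0$ in the whole- or half-space be a polynomial in $x$, of maximal degree $l$. Its part of degree $l$ is independent of $t$. If $l\ge2m$, it follows that $[D^{2m}u]_{1,Q_R}\ge cR^{l-2m}$. If $l=2m$, then $D^{2m}u$ is constant, and if $l<2m$, then $\cH u=0$.
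\end{rem}

\begin{lem}\label{interior}
Assume \textup{(C1)} and let $r>1$, $\eps>0$. There is $K\ge1$ such that
\[
\big[D^{2m}u-(D^{2m}u)_{Q_R(z)}\big]_{1,Q_R(z)}\le\sup_{1\le\lambda\le K}\Big(\eps[\cH u]_{r,Q_{\lambda R}(z)}+K[\cF u]_{r,Q_{\lambda R}(z)}\Big)
\]
whenever $u\in\W^r_\loc$, $R\le K^{-2}$ and $Q_{KR}(z)\subset\R\times\Omega$.
\end{lem}

\begin{proof}
Suppose that $u_k,z_k,R_k$ violate the inequality with $K=k$, and normalize its left-hand side to $1$. Let $P_k$ be the polynomial in \eqref{poinc} and $v_k=R_k^{-2m}(u_k-P_k)\circ\Psi_k$. Then $[\cH v_k]_{r,Q_\lambda}\le1/\eps$ for $1\le\lambda\le k$, so $(v_k)$ is bounded in $\W^r_\loc$. Fix $s\in(1,r)$. Then $\partial_tv_k+\bar A_kv_k\to0$ in $L^s_\loc$. A subsequence converges weakly to a solution $v$ of a tangent equation with $[\cH v]_{r,Q_\lambda}\le1/\eps$ for all $\lambda\ge1$. It is tempered by \eqref{poinc}, so $D^{2m}v$ is constant by Lemma~\ref{whole} and Remark~\ref{poly}. This contradicts the normalization once we show that $D^{2m}v_k$ converges strongly in $L^1(Q_1)$.

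\emph{Step 1: Good times.} Let $e_k(t)$ be the $L^1(B_2)$ norm of the coefficients of $A_k-\bar A_k$ at time $t$. Choose $\eta_k\to0$ with $\norm{e_k}_{L^1(-2,2)}<\eta_k^2$. Let $G_k$ be the set of $t\in(-1,1)$ such that the mean of $e_k$ over $(t-\rho,t+\rho)$ is at most $\eta_k$ for all $\rho\le1$. The weak type inequality gives $|(-1,1)\setminus G_k|\le C\eta_k$.

If $t_k'\in G_k$ and $\rho_k\to0$, then every weak-$*$ limit of $\bar A_k(t_k'+\rho_k^{2m}\,\cdot)$ is a tangent. To see this, choose $\Lambda_k\to\infty$ with $\Lambda_k\eta_k\to0$ and $\Lambda_k\rho_k^{2m}\le1$. By Fubini's theorem there is $y_k\in B_1$ such that the coefficients of $A_k-\bar A_k$ have mean modulus at most $C\eta_k$ on $\{|t-t_k'|<\Lambda_k\rho_k^{2m}\}\times B_{\rho_k}(y_k)$. Our symbols thus differ by $O(\Lambda_k\eta_k)$ in $L^1(-\Lambda_k,\Lambda_k)$ from those of Definition~\ref{deftan} with centres $\Psi_k(t_k',y_k)$ and radii $\rho_kR_k$.

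\emph{Step 2: A pointwise bound.} Let $\chi\in C_c^\infty(Q_2)$ equal $1$ on $Q_1$, let $\Delta_j$ be the Littlewood-Paley projections in the space variables, and put $g=\Delta_j(\chi v_k)$. We claim that for each $\eps'>0$ there is $L$ with
\begin{equation}\label{pointwise}
2^{2mj}|g|\le\eps'2^{2mj}\cM g+L\,\cM(\partial_tg+\bar A_kg)\quad\text{on }G_k\times\R^n\qquad(j,k\ge L).
\end{equation}
If not, rescale by $2^{-j}$ around a point where \eqref{pointwise} fails. We obtain functions $g_L$ with $|g_L(0)|=1$ and $\cM g_L(0)\le1/\eps'$, solving equations whose right-hand sides satisfy $\cM f_L(0)\le1/L$. Both $g_L$ and $f_L$ are reproduced by spatial convolution with a fixed Schwartz function $\phi$ such that $\hat\phi=0$ near $0$. Hence in $L^1_{t,\loc}L^\infty_{x,\loc}$ all $D^\alpha g_L$ are bounded and all $D^\alpha f_L$ tend to $0$. By the equation, a subsequence of $(g_L)$ converges locally uniformly. The limit $g_\infty$ is tempered and nonzero, and $g_\infty=\phi*g_\infty$. By Step 1 it solves a tangent equation. Lemma~\ref{whole} now gives $\phi*g_\infty=0$, a contradiction.

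\emph{Step 3: Strong convergence.} We have $(\partial_t+\bar A_k)(\chi v_k)=f_k'+f_k''$, where $f_k'\to0$ in $L^s$ and the commutator $f_k''$ is bounded in $L^s(\R;W^{1,s}(\R^n))$. For $L'\ge L$, we combine \eqref{pointwise} with the Littlewood-Paley inequality and the boundedness of $\cM$ on $L^s(\ell^2)$:
\[
\Big\lVert\sum_{j\ge L'}\Delta_jD^{2m}(\chi v_k)\Big\rVert_{L^s(G_k\times\R^n)}\le C\eps'+CL\big(\norm{f_k'}_s+2^{-L'}\big).
\]
The times outside $G_k$ contribute $O(\eta_k^{1-1/s})$ to the $L^1(Q_1)$ norm of this sum. The remaining part of $D^{2m}(\chi v_k)$ has bounded frequencies, and it converges strongly because $\chi v_k$ does. Let $k\to\infty$, then $L'\to\infty$, and then $\eps'\to0$.
\end{proof}

\subsection{The Half Space: A Liouville Criterion}

We say that a boundary tangent has the \emph{Liouville property} if, for all $r>1$ and $\sigma>0$, every $u\in\W^r_\loc$ with
\begin{equation}\label{liou}
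\partial_tu+\tA u=0\text{ in }\R\times\R^n_+,\qquad \tB_ju|_{x_n=0}\in\Pi_{\mu_j},\qquad [\cH u]_{r,Q_R}=O(R^{-\sigma})\quad(R\to\infty)
\end{equation}
satisfies $\cH u=0$. Such a function is tempered in $\W^r$ by \eqref{poinc}. For $n=1$ the Liouville property is (C3).

\begin{lem}\label{boundary}
Let all boundary tangents have the Liouville property, and let $r>1$, $\sigma,\eps>0$. There is $K\ge1$ such that
\[
R^{-d}\Big|\int_QD^{2m}u\Big|\le\sup_{1\le\lambda\le K}\Big(\eps\lambda^\sigma[\cH u]_{r,Q_{\lambda R}(z)}+K[\cF u]_{r,Q_{\lambda R}(z)}+K\sum_j\omega_{\mu_j}(B_ju;z,\lambda R)\Big)
\]
for all $u\in\W^r_\loc$, $z\in\Sigma$, $R\le K^{-2}$ and all dyadic cubes $Q\subset Q_R(z)\cap(\R\times\Omega)$.
\end{lem}

\begin{proof}
Take counterexamples $u_k,z_k,R_k,Q^k$ for $K=k$ with left-hand side $1$, and define $P_k$ and $v_k$ as in the previous proof, now with the boundary charts. By \eqref{Psize}, $|P_k|_{z_k}\to0$. Thus $\partial_tv_k+A_kv_k\to0$ in $L^r_\loc$. A subsequence converges weakly in $\W^r_\loc$ to a solution $v$ of $\partial_tv+\tA v=0$ with $[\cH v]_{r,Q_\lambda}\le C\lambda^{-\sigma}/\eps$ for $\lambda\ge1$.

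Fix $\lambda$. On $Q_{\lambda R_k}(z_k)\cap\Sigma$, the function $B_ju_k$ differs in the mean by $o(R_k^{\mu_j})$ from some $P_k'\in\Pi_{\mu_j}$ with $|P_k'|_{z_k}\to0$. By (B) and Taylor's theorem, $(P_k'-B_jP_k)\circ\Psi_k$ differs by $o(R_k^{\mu_j})$ from an element of $\Pi_{\mu_j}$. So the $L^1$ distance of $B_{j,k}v_k$ from $\Pi_{\mu_j}$ tends to $0$ on each bounded part of the boundary. Hence $\tB_jv\in\Pi_{\mu_j}$, and the Liouville property gives $\cH v=0$.

It follows that $(D^{2m}u_k)\circ\Psi_k\rightharpoonup0$ in $L^r_\loc$. The characteristic functions of the sets $\Psi_k^{-1}(Q^k)$ are precompact in $L^{r'}$, and the normalized Jacobians tend to $1$. The left-hand side therefore tends to $0$, a contradiction.
\end{proof}

\begin{prop}\label{LtoE}
If \textup{(C1)} holds and all boundary tangents have the Liouville property, then \eqref{ADN} holds for all $p$ and $w$.
\end{prop}

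\begin{proof}
Take $r$ and $\sigma$ from Lemma~\ref{hardy}, with $r$ so close to $1$ that $L^p_w\subset L^r_\loc$. We shall choose small numbers $\eps_1,\theta,\eps_2,\delta_0$ in this order. Let $\mathcal W$ be the partition of the domain into the maximal dyadic cubes with
\[
\ell(Q)\le\theta\min(\delta_0,\dist(Q,\Sigma)).
\]
For these cubes the two sides are comparable. If $\theta$ is small in terms of $\eps_1$, then Lemma~\ref{interior} with $\eps=\eps_1$ applies to a set $Q_R(z)$ of comparable size around each dyadic subcube of each $Q\in\mathcal W$. Thus
\begin{equation}\label{sharp}
(D^{2m}u)^\sharp_Q\le C\eps_1\cM_r\cH u+C'\cM_r\cF u\quad\text{on }Q .
\end{equation}
Here and below $C$ is independent of the four parameters, while $C'$ may depend on them.

If $\dist(Q,\Sigma)\ge\delta_0$, we test $D^{2m}u$ with a bump function on $Q$ and integrate by parts once. This gives $|(D^{2m}u)_Q|\le C(D^{2m}u)^\sharp_Q+C'\cM\cL u$ on $Q$.

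Otherwise $Q\subset Q_{R_Q}(z_Q)$ with $z_Q\in\Sigma$ and $R_Q=2\dist(Q,\Sigma)$. If $\delta_0$ is small in terms of $\eps_2$, then Lemma~\ref{boundary} with $\eps=\eps_2$ gives, on $Q$,
\[
|(D^{2m}u)_Q|\le C\theta^{-d}\eps_2\,\cG\cH u+C'\cM_r\cF u+C'\sum_j\omega_{\mu_j}(B_ju;z_Q,KR_Q).
\]
Each term of the last sum is at most $C\omega_{\mu_j}(B_ju;z,R)$ for all $z\in Q_{R_Q}(z_Q)\cap\Sigma$ and $2KR_Q\le R\le3KR_Q$. Its $p$-th power, multiplied by $w(Q)$ and summed over $Q$, is therefore at most $C'\norm{B_ju}^p_{\mu_j,p,w}$.

We sum over $\mathcal W$ and use \eqref{FS}, \eqref{sharp} and Lemma~\ref{hardy}. As $|\partial_tu|\le C(\cF u+|D^{2m}u|)$, we obtain
\[
\norm{\cH u}_{p,w}\le C(\eps_1+\theta^{-d}\eps_2)\norm{\cH u}_{p,w}+C'\Big(\norm{\cF u}_{p,w}+\sum_j\norm{B_ju}_{\mu_j,p,w}\Big).
\]
Choose the parameters so that the first term is absorbed, and apply \eqref{interp}.
\end{proof}

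\subsection{The Half Space with General Boundary Conditions}

\begin{prop}\label{CtoL}
Under the dynamic complementing condition, every boundary tangent $(\tA,\tB)$ has the Liouville property.
\end{prop}

\begin{proof}
\emph{Step 1: Regularity in one space variable.} Consider the problem
\[
\partial_t\varphi+\tA(t,0,D_n)\varphi=f\ \text{ in }\R\times\R_+,\qquad \tB_j(0,D_n)\varphi(t,0)=g_j .
\]
Its tangents come from tangents of $(A,B)$, by Section~\ref{blow}. In view of (C1) and (C3), Proposition~\ref{LtoE} shows that it satisfies \eqref{ADN} for all $p$ and $w$. Let $s>1$, $\theta=1/(2m+2)$ and $q=s+\theta$. We claim that every $\varphi\in\W^s$ satisfies
\begin{equation}\label{reg}
\norm\varphi_{\W^q}\le CE,\qquad E:=\norm f_q+\sum_j\norm{g_j}_{\mu_j,q,1}+\norm\varphi_q .
\end{equation}
Put $V=\cH\varphi+\cL\varphi$ and $G=\min(\cM V,\Lambda)\in L^q$. The weight $w=G^\theta$ is bounded, and its $A_1$ constant is bounded independently of $\Lambda$ and $\varphi$. The weighted estimate and H\"older's inequality give
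\[
\norm G_q^q\le\int(\cM V)^sw\le C\int V^sw\le CE^s\norm{\cM w}_{q/\theta}\le CE^s\norm G_q^\theta .
\]
Letting $\Lambda\to\infty$ proves \eqref{reg}.

\emph{Step 2: A local estimate.} Let $h$ solve $\partial_th+\tA h=0$, $\tB h=0$, and be smooth in $x'$ with values in $\W^s_\loc$ of the variables $(t,x_n)$. Fix $x'$ and put $h^\gamma=D_{x'}^\gamma h(\cdot,x',\cdot)$. Let $S$ be a unit square and $2S$ its double, both intersected with $\R\times\R_+$. We claim that
\begin{equation}\label{local}
\norm{h^0}_{\W^q(S)}\le\sum_{|\gamma|\le2m}\Big(\eps\norm{h^\gamma}_{\W^s(2S)}+C_\eps\norm{h^\gamma}_{L^1(2S)}\Big)\qquad(\eps>0).
\end{equation}
Apply \eqref{reg} to $\varphi=\chi h^0$ with a cut-off $\chi$. Then $|f|+|\varphi|\le C1_{2S}\sum_\gamma\cL h^\gamma$. Each $g_j$ is a sum of traces of functions $D_n^lY$, where $l<m_j$ and $Y$ is a smooth multiple of some $h^\gamma$, supported in $2S$. For $R<\eta$ we estimate $\omega_{\mu_j}(D_n^lY;z,R)$ by \eqref{trace} and
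\[
R[\cH Y]_{1,Q_R(z)}\le CR^{e}\,\norm{\cH Y}_s^{1-s/q}\,[\cH Y]_{1,Q_R(z)}^{s/q},\qquad e:=1-(2m+1)\big(\tfrac1s-\tfrac1q\big)>0 .
\]
For $R\ge\eta$ we take $P=0$ and obtain the bound $C_\eta[\cL Y]_{1,Q_R(z)}$, because $l+1<2m$. Hence
\[
\norm{D_n^lY}_{\mu_j,q,1}\le C\eta^e\norm{\cH Y}_s+C_\eta\norm{\cL Y}_q .
\]
Since $e>0$, the maps $D_n^k:\W^s(2S)\to L^q(2S)$, $k<2m$, are compact. Ehrling's lemma yields \eqref{local}.

\emph{Step 3: Nonzero frequencies.} Let $u$ satisfy \eqref{liou}, and suppose that it has a frequency $\xi'\ne0$ with respect to $y=x'$. Choose $M$ so that the $\W^r$ norms of $u$ on unit cubes are $O((1+|z|)^M)$, and take $h_\delta,z_\delta$ from Lemma~\ref{select}. For $\delta<|\xi'|$ the convolution annihilates polynomials, so $\tB h_\delta=0$. Put
\[
X_q=\sup_z\,(1+\delta|z-z_\delta|)^{-M}\norm{h_\delta(\cdot,x',\cdot)}_{\W^q(S(t,x_n))} .
\]
Then $X_r<\infty$. Each $D_{x'}^\gamma h_\delta$ is the convolution of $h_\delta$ with a fixed Schwartz function. So \eqref{local} gives $X_{s+\theta}\le C\eps X_s+C_\eps$, uniformly in $\delta$. As $X_s\le CX_{s+\theta}$, induction from $s=r$ gives $X_q\le C_q$ for all $q<\infty$.

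If the last coordinate of $z_\delta$ is bounded along a sequence $\delta\to0$, translate in $(t,x')$. A subsequence converges locally uniformly to $e^{i\xi'x'}v(t,x_n)$, where $v$ violates (C2) for a limit of translates of $(\tA,\tB)$. Otherwise translate in all variables. The limit is a bounded whole-space solution $e^{i\xi'x'}v\ne0$, which contradicts Lemma~\ref{whole}.

\emph{Step 4: The frequency zero.} Thus $u$ is a polynomial in $x'$. Suppose that $\cH u\ne0$, and let $l$ be the degree in $x'$ of $(\partial_tu,D^{2m}u)$. For some $\gamma$ with $|\gamma|=l$ and $\tilde u=D_{x'}^\gamma u$, the pair $(\partial_t\tilde u,D^{2m}\tilde u)$ is nonzero and independent of $x'$. By the equivalence of norms on polynomials, $\tilde u$ again satisfies \eqref{liou}. For $k<n$ we have $\cH D_k\tilde u=0$. So $D^{2m-1}D_k\tilde u$ is constant, and it vanishes by the decay in \eqref{liou}. Hence $\tilde u=P+v(t,x_n)$ with $P\in\Pi_{2m}$. Now $v$ satisfies the hypotheses of (C3), so $\cH\tilde u=\cH v=0$, a contradiction.
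\end{proof}

\subsection{Scalar Equations on the Half Line}

\begin{lem}\label{halfline}
Let $I\subset\{0,\dots,2m-1\}$ have $m$ elements, $\kappa\ge0$, and let $a\in L^\infty(\R)$ satisfy $\re a\ge c>0$ on $(-\infty,t_0)$. Let $v$ be tempered in $\W^1$ and solve
\[
\partial_tv+\kappa v+a(t)D^{2m}v=0\ \text{ in }\R\times\R_+,\qquad D^kv(t,0)=0\quad(k\in I).
\]
Then for $t<t_0$ the functions $v(t,\cdot)$ are polynomials of bounded degree. If $t_0=\infty$, $\kappa>0$ and $v$ is bounded, then $v=0$.
\end{lem}

\begin{proof}
Put $\varpi=e^{-i\pi/m}$, $I'=\{2m-1-k:0\le k<2m,\ k\notin I\}$ and
\[
q(X)=\prod_{k\in I'}(X-\varpi^k)=\sum_{l=0}^mc_lX^l,\qquad
\varphi_\psi(x)=\sum_{l=0}^mc_l\int_0^\infty\psi(\xi)e^{-i\varpi^l\xi x}\,d\xi
\]
for $\psi\in C_c^\infty(0,\infty)$. Since $\im\varpi^l\le0$, the function $\varphi_\psi$ and its derivatives decay rapidly on $\R_+$. Moreover $D^{2m}\varphi_\psi=\varphi_{\xi^{2m}\psi}$, and $D^k\varphi_\psi(0)=0$ for $k\in I'$. So Green's formula for $v$ and $\varphi_\psi$ has no boundary terms.

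Fix $t<t_0$ and let $\psi_s=\psi\exp\big(-\int_s^t(\kappa+a(\tau)\xi^{2m})\,d\tau\big)$. Then $\int v(s,x)\varphi_{\psi_s}(x)\,dx$ is independent of $s$. As $s\to-\infty$, the function $\psi_s$ decays exponentially with all its derivatives, while $\int|v(s,x)|(1+x)^{-M}dx$ grows at most polynomially for some $M\ge1$. Therefore
\begin{equation}\label{orth}
\int_0^\infty v(t,x)\varphi_\psi(x)\,dx=0\qquad\text{for all }\psi .
\end{equation}

The function $V(\zeta)=\int_0^\infty v(t,x)e^{-i\zeta x}dx$ is holomorphic for $\im\zeta<0$, and $|V(\zeta)|\le C(1+|\im\zeta|^{-M})$. Let $(EV)(\zeta)=V(\varpi\zeta)$. Then \eqref{orth} says that $q(E)V=0$ on $(0,\infty)$, in the sense of distributional boundary values. For $k\in I'$ put $q_k(X)=q(X)/(X-\varpi^k)$. The function $V_k=q_k(E)V$ is holomorphic in the sector $-\pi/m<\arg\zeta<0$, and its boundary values satisfy $V_k(\varpi\xi)=\varpi^kV_k(\xi)$.

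By the edge-of-the-wedge theorem in one variable, $H_k(\rho)=e^{-k\rho}V_k(e^\rho)$ extends to an entire function of period $i\pi/m$. It satisfies
\[
|H_k(\rho)|\le Ce^{(M+2m)|\re\rho|}\dist\big(\im\rho,\tfrac\pi m\Z\big)^{-M}.
\]
The mean value inequality for the subharmonic function $|H_k|^{1/2M}$ removes the last factor. So $H_k$ is a Laurent polynomial in $e^{2m\rho}$, and $V_k$ is one in $\zeta$. The $q_k$ span the polynomials of degree less than $m$, so $V$ is a linear combination of the $V_k$. Thus $V$ is a Laurent polynomial of degree bounded in terms of $M$ and $m$, and $v(t,\cdot)$ is a polynomial.

In the last case of the lemma, $v$ is independent of $x$ and is a bounded solution of $v'+\kappa v=0$, hence zero.
\end{proof}

\begin{cor}\label{C3}
If $N=1$, $J=m$ and $B$ is normal, then \textup{(C1)} implies \textup{(C3)}.
\end{cor}

\begin{proof}
Let $a(t)=\tA(t,e_n)$. By (C1), $\re\tA(e_n)\neq0$ on the compact set of constant tangents. Hence $|\re a|\ge c>0$ almost everywhere. Suppose that $\int_0^t\re a$ has a local minimum at $t_1$. Then a weak-$*$ limit $a_\infty$ of $a(t_1+\rho\,\cdot)$, $\rho\to0$, satisfies $\int_0^t\re a_\infty\ge0$ for all $t$, and $\exp(-\int_0^ta_\infty)$ violates (C1). So there is no local minimum. It follows that for some $t_0\in[-\infty,\infty]$ we have $\re a\ge c$ before $t_0$ and $\re a\le-c$ after $t_0$.

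Let $v$ be as in (C3). After subtracting an element of $\Pi_{2m}$, we have $D_n^{m_j}v(t,0)=0$ for all $j$. Lemma~\ref{halfline}, applied also with time reversed, shows that $v$ is a polynomial in $x_n$. Remark~\ref{poly} gives $\cH v=0$.
\end{proof}

\subsection{Necessary Conditions}

For $0\le\vartheta<d$ let $w_\vartheta(z)=(1+|z|_*)^{-\vartheta}$. This is an $A_1$ weight.

\begin{lem}\label{transfer}
If \eqref{ADN} holds for some $p$ and $w=1$, then for $\vartheta=0$
\begin{equation}\label{hom}
\norm{\cH\varphi}_{p,w_\vartheta}\le C\Big(\norm{\partial_t\varphi+\tA\varphi}_{p,w_\vartheta}+\sum_j|\tB_j\varphi|_{\mu_j,p,w_\vartheta}\Big)
\end{equation}
for all compactly supported $\varphi\in\W^p(\R\times\R^n_+)$, with one constant for all boundary tangents. Every tangent satisfies the same estimate in $\R^{1+n}$, without boundary terms. If \eqref{ADN} holds for all $p$ and $w$, then \eqref{hom} holds for all $p$ and $\vartheta$.
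\end{lem}

\begin{proof}
By \eqref{htrace} we may assume that $\varphi$ is smooth. The coefficients converge only weakly, so we use a corrector. Let $\zeta\in C_c^\infty(\R)$ equal $1$ on the time support of $\varphi$, and put
\[
c_k(t,y)=\int_{-\infty}^t(\bar A_k-\tA)(s,D)\varphi(s,y)\,ds,\qquad \varphi_k=\varphi-\zeta(t)c_k .
\]
All $D^\alpha c_k$ tend to $0$ uniformly, and all $\partial_tD^\alpha c_k$ are bounded. Since
\[
\partial_t\varphi_k+\bar A_k\varphi_k=\partial_t\varphi+\tA\varphi-\zeta'c_k-\zeta\bar A_kc_k,
\]
we have $\partial_t\varphi_k+A_k\varphi_k\to\partial_t\varphi+\tA\varphi$ in $L^p$. Also $\varphi_k\rightharpoonup\varphi$ in $\W^p$.

Apply \eqref{ADN} to the periodic extension $u_k$ of $R_k^{2m}\varphi_k\circ\Psi_k^{-1}$ with the weight $(1+\min(1,\varrho_k)/R_k)^{-\vartheta}$. Here $\varrho_k$ is the parabolic distance to $(t_k+\Z)\times\{x_k\}$. These weights have bounded $A_1$ constants. Divide by $R_k^{d/p}$ and let $k\to\infty$. Only the boundary terms need comment.

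The functions $g_k=B_{j,k}\varphi_k$ are supported in a fixed compact set, converge uniformly to $\tB_j\varphi$, and satisfy (B) uniformly. By Taylor's theorem,
\[
\omega_{\mu_j}(B_ju_k;\Psi_k(z),R_kR)\le C\inf_{P\in\Pi_{\mu_j}}\Big(R^{1-d-\mu_j}\int_{Q_{2R}(z)\cap\{y_n=0\}}|g_k-P|\,dS+R_k|P|_z\Big)
\]
as long as $R_kR$ is small; for larger radii we take $P=0$. These quantities are at most $C\min(1,R^{1-d-\mu_j})$, and they vanish unless $|z|_*\le C(1+R)$. The $p$-th power of this majorant is integrable in $(z,R)$. Fatou's lemma bounds the upper limit of the boundary term by $C|\tB_j\varphi|_{\mu_j,p,w_\vartheta}$.

For a tangent with $\dist(x_k,\partial\Omega)/R_k\to\infty$ the same proof applies without boundary terms. Any other tangent is, up to a rotation, part of a boundary tangent, and we translate the support of $\varphi$ into $\R\times\R^n_+$.
\end{proof}

\begin{lem}\label{nosol}
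Let $(\tA,\tB)$ be homogeneous operators, where $\tA$ has bounded coefficients depending only on $t$ and $\tB$ has constant coefficients.
\begin{enumerate}[(a)]
\item Let \eqref{hom} hold for some $p$ and $\vartheta=0$. If $u$ is tempered in $\W^p$, solves $\partial_tu+\tA u=0$ and $\tB u=0$, and satisfies $|u|\le C\cH u$, then $u=0$. The same is true in the whole space.
\item If \eqref{hom} holds for all $p$ and $\vartheta$, then $(\tA,\tB)$ has the Liouville property.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(Q_2)$ equal $1$ on $Q_1$, and put $\chi_R(t,x)=\chi(R^{-2m}t,R^{-1}x)$ for $R\ge1$.

(a) On the boundary, $\tB_j(\chi_Ru)=\sum_{|\beta|<m_j}D^\beta(c_\beta u)$, where the $c_\beta$ are supported in $Q_{2R}$ and are $O(1/R)$ with all derivatives. By interpolation, the bound $|u|\le C\cH u$, \eqref{hom} and \eqref{htrace},
\[
\norm u_{\W^p(Q_R)}\le C\norm{\cH(\chi_Ru)}_p\le CR^{-1}\norm u_{\W^p(Q_{2R})} .
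\]
Unless $u=0$, iterating this inequality contradicts polynomial growth.

(b) Let $u$ satisfy \eqref{liou}. Take $p=r$ and $\vartheta>d-\sigma r$, and let $\varphi=\chi_R(u-P)$ with $P$ from \eqref{poinc} on $Q_{2R}$. Then $\norm{\cH\varphi}_r^r\le CR^{d-\sigma r}$. In $Q_R$ we have $\partial_t\varphi+\tA\varphi=0$ and $\tB_j\varphi\in\Pi_{\mu_j}$. Outside $Q_R$ the weight is at most $R^{-\vartheta}$, and its mean over any $Q_\rho(z)\not\subset Q_R$ is at most $CR^{-\vartheta}$. So \eqref{hom} and \eqref{htrace} give $\int_{Q_R}(\cH u)^rw_\vartheta\le CR^{d-\sigma r-\vartheta}\to0$.
\end{proof}

Applying (a) to $e^{i\xi x}v(t)$ and to $e^{i\xi'x'}v(t,x_n)$, we obtain the following.

\begin{cor}\label{nec}
If \eqref{ADN} holds for one $p$ and $w=1$, then \textup{(C1)} and \textup{(C2)} hold.
\end{cor}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from Propositions~\ref{CtoL} and~\ref{LtoE}. Conversely, Corollary~\ref{nec} gives (C1) and (C2). Lemmas~\ref{transfer} and~\ref{nosol}(b) give the Liouville property, of which (C3) is a special case.
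\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
By Corollary~\ref{C3} and Theorem~\ref{main}, (iii) implies (ii), and (ii) clearly implies (i). Assume (i). In view of Corollary~\ref{nec}, it remains to show that $B$ is normal. If it is not, the monomials $\tB_j(0,\tau)$ are linearly dependent for some boundary tangent, which we may take constant. By (C1), $a=\tA(e_n)$ has nonzero real part. So $i+a\tau^{2m}$ has $m$ roots in the upper half-plane. Some nonzero combination $v$ of the corresponding exponentials satisfies $\tB(0,D_n)v(0)=0$. Then $e^{it}v(x_n)$ contradicts Lemmas~\ref{transfer} and~\ref{nosol}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{vmo}]
If (i) holds, we apply Lemmas~\ref{transfer} and~\ref{nosol}(a) to $e^{i\eta t+i\xi x}c$ with $c\in\C^N$, and then to $e^{i\eta t+i\xi'x'}v(x_n)$. This gives the stated condition.

Assume that condition. Then (C1) is clear. Let $v$ be as in (C2), or as in (C3) with $\xi'=0$. Suppose that $v$ has a frequency $\eta$ with respect to $y=t$ such that $(\eta,\xi')\ne0$. For small $\delta$ the functions $h_\delta$ of Lemma~\ref{select} satisfy homogeneous boundary conditions. As $\tA(e_n)$ is invertible, the equation expresses $D_n^{2m}h_\delta$ by $\partial_th_\delta$ and lower derivatives in $x_n$. By interpolation on unit intervals, all derivatives of $h_\delta$ are $O((1+\delta|z-z_\delta|)^M)$. After translation they converge to a bounded solution $e^{i\eta t}v_\infty(x_n)\ne0$, either on $\R_+$ with homogeneous boundary conditions or on $\R$. The first case is excluded by assumption. In the second, $\det(i\eta+\tA(\xi',\cdot))$ has a real root, which is excluded as well.

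For $\xi'\ne0$ we conclude that $v=0$. For $\xi'=0$, the function $v$ is a polynomial in $t$, and by the equation also in $x_n$. The decay in (C3) then forces $\cH v=0$. Theorem~\ref{main} yields (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Step 1: An estimate with parameter.} Following \textsc{Agmon} \cite{Ag}, we add a variable $y$ and consider $(A+D_y^{2m},B)$ on $\Omega\times\R$. Up to rotations its tangents are $\tA(t,\xi)+\eta^{2m}$, so (C1) holds. Condition (C2) at $(\xi',\eta)\ne0$ follows from stability if $\xi'\ne0$, and from Lemma~\ref{halfline} if $\xi'=0$. By Theorem~\ref{scalar}, this pair satisfies \eqref{ADN}. We insert $\zeta(y)\exp(i\lambda^{1/2m}y)u$ with a fixed $\zeta\in C_c^\infty(\R)$. For $\lambda\ge\lambda_0$ the commutator terms, of size $\lambda^{1-1/2m}\norm u_p$, are absorbed, and
\[
\norm u_{\W^p}+\lambda\norm u_p\le C\norm{(\partial_t+\lambda+A)u}_p+C_\lambda\sum_j\norm{B_ju}_{\mu_j,p,1}.
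\]
Estimate \eqref{ADN} persists under perturbations that are small in operator norm. So $\lambda_0$ and the constants are uniform along any segment of stable pairs. By the method of continuity, it suffices to join $(A,B)$ by such segments to a pair for which the theorem is known.

\emph{Step 2: Deformation.} We divide $B_j$ by $B_j^H(t,x,\nu)$, which preserves (B). Extend $\nu$ continuously to $\overline\Omega$ with $|\nu|\le1$. Let $T$ have the symbol $(|\xi|^2-(\nu\cdot\xi)^2)^m$, and let $B^1_j$ have the symbol $(\nu\cdot\xi)^{m_j}$. In a boundary tangent, $T$ becomes $|\xi'|^{2m}$. Hence $(A+\Lambda T,B)$ is stable for all $\Lambda\ge0$. Put
\[
A^s=(1-s)A+s(-\Delta)^m,\qquad B^s=(1-s)B+sB^1\qquad(0\le s\le1).
\]
We claim that all pairs $(A^s+\Lambda T,B^s)$ are stable if $\Lambda$ is large.

The coefficients $\tA^s(t,e_n)$ of the tangents take values in a fixed compact convex set $Z\subset\{\re a>0\}$. Consider the half-plane problems
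\begin{equation}\label{model}
\big(a(t)D_n^{2m}+D_y^{2m},\ D_n^{m_1},\dots,D_n^{m_m}\big),\qquad a\in L^\infty(\R;Z).
\end{equation}
All of them are boundary tangents of a single periodic problem of the same form. Indeed, let its coefficient contain shrinking copies of longer and longer pieces of each member of a weak-$*$ dense sequence in $L^\infty(\R;Z)$. That problem satisfies (C1), and it satisfies (C2) by Lemma~\ref{halfline}. By Theorem~\ref{scalar} and Lemma~\ref{transfer}, the problems \eqref{model} satisfy \eqref{hom} for $\vartheta=0$ with a common constant.

Now let $v$ be a solution as in the definition of stability for $(A^s+\Lambda T,B^s)$, with parameters $\xi'\ne0$ and $\kappa\ge0$. By scaling we may assume $\Lambda|\xi'|^{2m}+\kappa=1$, so that $|\xi'|\le\Lambda^{-1/2m}$. Then $e^{iy}v$ solves the homogeneous half-plane problem for
\[
\big(\tA^s(t,\xi'D_y,D_n)+D_y^{2m},\ \tB^s(\xi'D_y,D_n)\big).
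\]
Its coefficients differ from those of \eqref{model} by $O(|\xi'|)$. By \eqref{htrace} it satisfies \eqref{hom} if $\Lambda$ is large, and Lemma~\ref{nosol}(a) gives $v=0$. This proves the claim.

\emph{Step 3: The end point.} The pair $((-\Delta)^m+\Lambda T,B^1)$ is time-independent and has continuous coefficients. It satisfies the Lopatinski\u\i-Shapiro condition for $\re\lambda\ge0$, by stability if $\xi'\ne0$ and by Lemma~\ref{halfline} if $\xi'=0$. By the classical resolvent theorem (\cite{Ag}, \cite[Theorem 8.2]{DHP03}), the operator $\lambda+(-\Delta)^m+\Lambda T$ with homogeneous boundary conditions is invertible in $L^p(\Omega)$ for large $\re\lambda$. So the range of the periodic problem contains all $(f,0)$ where $f$ is a trigonometric polynomial in $t$. The range is closed by Step 1, and $B^1$ is onto by the trace theorem. Hence the periodic problem is surjective.

The Fredholm statement follows from the compactness of the embedding $\W^p\subset L^p$.
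\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $(\tA,\tB)$ be a boundary tangent, $\xi'\ne0$ and $\kappa\ge0$. Roots depend continuously on the coefficients, and linear inequalities pass to weak-$*$ limits. In both cases we therefore have
\begin{equation}\label{roots}
\re\tA(t,\xi',\tau)\ge c|\xi'|^{2m}\qquad\text{if }\tB_1(\xi',\tau)=0\text{ and }\im\tau\ge0;
\end{equation}
for real $\tau$ this is the ellipticity. Let $v$ be a solution as in (C2) with $\partial_t+\kappa$, and put $h=e^{-\delta x_n}\tB_1(\xi',D_n)v$. The quotients $\tB_j(\xi',\cdot)/\tB_1(\xi',\cdot)$ have degrees $0,\dots,m-1$, and $m_1\le m$. Hence $h$ is uniformly locally square integrable in $t$ with values in $H^m_0(\R_+)$. It solves
\[
\partial_th+\kappa h+\tA(t,\xi',D_n-i\delta)h=0 .
\]
For small $\delta>0$ we have $\re\tA(t,\xi',\tau-i\delta)\ge c'>0$ for all real $\tau$. Extension by zero and Plancherel's theorem give $\frac d{dt}\norm h_2^2\le-2c'\norm h_2^2$ on $\R$, so $h=0$.

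As $v$ is bounded, $v(t,\cdot)$ lies in the span of the solutions $x_n^le^{i\tau x_n}$ of $\tB_1(\xi',D_n)v=0$ with $\im\tau\ge0$. On this span $\tA(t,\xi',D_n)$ acts by a triangular matrix with diagonal entries $\tA(t,\xi',\tau)$. The coefficients of $v$ are bounded in $t$, so by \eqref{roots} they vanish one after the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Delta'$ be the Laplacian in $x'$.

(a) Consider
\[
A_{b,c}=\partial_n^4+b\,\partial_n^2\Delta'+c\,\Delta'^2,\qquad B_1=\partial_n^2+2\Delta',\qquad B_2=\partial_n^3 .
\]
Let $b\ge0$, $c>0$, $s=|\xi'|^2$, $\re\lambda\ge0$ and $(\lambda,s)\ne0$. Let $\rho_1,\rho_2$ be the roots of $\rho^4-bs\rho^2+cs^2+\lambda$ with positive real part, and $P=\rho_1\rho_2$. Then $\rho_1^2+\rho_2^2=bs$ and $P^2=cs^2+\lambda$. The Lopatinski\u\i\ determinant, extended by continuity to double roots, is
\[
\frac{(\rho_1^2-2s)\rho_2^3-(\rho_2^2-2s)\rho_1^3}{\rho_2-\rho_1}=P^2-2sP-2bs^2 .
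\]
It can vanish only if $\lambda=s^2\big((1\pm\sqrt{1+2b})^2-c\big)$. For $(b,c)=(0,6)$ this means $\lambda\in\{-2s^2,-6s^2\}$, and for $(b,c)=(24,66)$ it means $\lambda\in\{-2s^2,-30s^2\}$. So both operators satisfy the condition for all $\re\lambda\ge0$.

For $|t|<\frac12$ let $A(t)=A_{0,6}$ if $\sin(1/t)>0$, and $A(t)=A_{24,66}$ otherwise. The tangent at $t=0$ is the mean $A_{12,36}=(\partial_n^2+6\Delta')^2$. For $|\xi'|=1$ the function
\[
v(x_n)=(3+\sqrt6\,x_n)\,e^{-\sqrt6\,x_n}
\]
satisfies $(\partial_n^2-6)^2v=0$, $v''(0)=2v(0)$ and $v'''(0)=0$. Thus (C2) fails, and Corollary~\ref{nec} applies.

(b) For measurable $a(t)\in\{1,4\}$ consider
\[
Au=\big(-a(t)\partial_n^2u_1-\Delta'u_1,\ -\Delta u_2\big),\qquad B_1u=u_1-u_2,\qquad B_2u=\partial_nu_1+\partial_nu_2 .
\]
The decaying solutions of a frozen problem are $(c_1e^{-\rho_1x_n},c_2e^{-\rho_2x_n})$ with $\re\rho_1,\re\rho_2>0$. The Lopatinski\u\i\ determinant is $\rho_1+\rho_2\ne0$.

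For $p=2$, the trace theorem reduces \eqref{ADN} to the case $Bu=0$. Then $u_1$ and the reflection of $u_2$ form a function $U\in\W^2(\T\times\R^n)$. It solves $\partial_tU-\tilde a\,\partial_n^2U-\Delta'U=f$, where $\tilde a=a(t)$ for $x_n>0$ and $\tilde a=1$ for $x_n<0$. Testing with $-\partial_n^2\overline U$ gives $\norm{\partial_n^2U}_2\le\norm f_2$. The estimate for the heat equation then yields \eqref{ADN}. So (C1) and (C2) hold for every choice of $a$.

To treat large $p$, we construct bounded solutions of $\partial_tg=\partial_x^2(\tilde ag)$, $x\in\R$. While $a=1$, we use the heat flow. While $a=4$, put $h_+(y)=4g(2y)$ and $h_-(y)=g(-y)$ for $y>0$. We let $h_+-h_-$ follow the Dirichlet heat flow $e^{t\Delta_D}$ and $h_++2h_-$ the Neumann heat flow $e^{t\Delta_N}$. Then $\tilde ag$ is $C^1$ across $x=0$, and $g$ solves the equation. Since $0\le e^{t\Delta_D}\le e^{t\Delta_N}$, this evolution preserves positivity.

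Start from $g=1$ and let $a=4$ for one unit of time. Then $h_\pm(0)=2$, so $g(0+)=\frac12$ and $g(0-)=2$. Now let $a=1$ for a short time $\tau$. The value $g(0)$ is then close to $\frac54$. By monotone convergence and continuity there are $L>0$ and $\rho\in(0,1)$ with the following property: this cycle maps every bounded $g\ge1_{[-L,L]}$ to a function $\ge\frac65\,1_{[-\rho L,\rho L]}$.

Let $a_k$ equal $1$ for $t<0$, then run through $k$ cycles with durations scaled by $1,\rho^2,\dots,\rho^{2k-2}$, and equal $1$ afterwards. The total duration of the cycles is bounded in $k$. Let $g_k$ be the solution with $g_k=1$ for $t\le0$. Just after the last cycle, $g_k\ge c(6/5)^k$ on a rectangle of area $c\rho^{3k}$. The function
\[
U_k(t,x)=\tfrac12x^2+\int_0^t\tilde a_kg_k\,ds
\]
satisfies $\partial_x^2U_k=g_k\ge0$ and $0\le\partial_tU_k=\tilde a_k\partial_x^2U_k\le4\partial_x^2U_k$. The maximum principle gives $\frac12x^2\le U_k\le\frac12x^2+4t$ for $t\ge0$. By convexity, $\partial_xU_k$ is also locally bounded, uniformly in $k$.

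Choose a periodic $a$ that contains, on disjoint intervals, shrinking copies of longer and longer pieces of every $a_k$. Then each $a_k$ defines a boundary tangent $(\tA_k,\tB)$. Let $\chi$ be a fixed cut-off that equals $1$ on a large set and satisfies $\partial_n\chi=0$ on the boundary. Put $\varphi_k=\chi\cdot(U_k(t,x_n),U_k(t,-x_n))$. Then $\tB\varphi_k=0$, and $\partial_t\varphi_k+\tA_k\varphi_k$ is bounded uniformly in $k$. If \eqref{ADN} holds with $w=1$, Lemma~\ref{transfer} gives $(6/5)^{kp}\rho^{3k}\le C$ for all $k$. This is false as soon as $(6/5)^p\rho^3>1$. By Theorem~\ref{main}, (C3) fails.
\end{proof}

\end{document}
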